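# A short proof that Fisher information is not log-convex along the heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou, Fan, Gao and Wang showed that Fisher information along the heat flow on $\mathbb R^2$ need not be log-convex. We give a short, self-contained proof of their theorem. The sign comes from the positive third moment of one Laplace eigenfunction. The passage from periodic functions to densities is an exact identity, obtained by averaging over translations.

## 1. Introduction

Let $\gamma_t(x)=(2\pi t)^{-1}e^{-|x|^2/(2t)}$ be the heat kernel on $\mathbb R^2$, and let $P_tf=f*\gamma_t$, with $P_0f=f$. For a positive function $f$, put
$$
I_f(t)=\int\frac{|\nabla P_tf|^2}{P_tf}\,dx,\qquad \Phi_f=I_fI_f''-(I_f')^2 .
$$
With $H=-\nabla^2\log f$ and $|\nabla H|^2=\sum_{i,j,k}(\partial_kH_{ij})^2$, put
$$
\mathcal I[f]=\int \operatorname{tr}(H)f,\qquad
\mathcal Q[f]=\int \operatorname{tr}(H^2)f,\qquad
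\mathcal D[f]=\int\bigl(|\nabla H|^2+2\operatorname{tr}(H^3)\bigr)f .
$$
The quantities $I_f,\mathcal I,\mathcal Q,\mathcal D$ are homogeneous of degree one in $f$, so normalizing $f$ changes no sign.

**Theorem 1** (Zou–Fan–Gao–Wang [7, Theorem 1]). *There is a smooth, strictly positive, Gaussian-decaying probability density $f$ on $\mathbb R^2$ such that*
$$
\Phi_f(0)=\mathcal I[f]\,\mathcal D[f]-\mathcal Q[f]^2<0 .
$$
*The function $\Phi_f$ is continuous at $0$, so $\Phi_f(t)<0$ for all sufficiently small $t>0$. In particular, $I_f$ is not log-convex.*

### Previous results

Cheng and Geng [2] conjectured that Fisher information is log-convex along the heat flow. Ledoux, Nair and Wang [4] proved this on the line, where the stronger conjecture of complete monotonicity was disproved by Gu and Sellke [3]. In the plane, Liu and Gao [5] proved $I_fI_f''\ge\frac12(I_f')^2$. We know of two proofs of Theorem 1.

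* The original proof [7] uses densities proportional to $\exp(\varepsilon\phi-|x|^2/(2R^2))$, with the hexagonal function $\phi$ defined below. It evaluates seven torus averages involving the first three derivative tensors of $\phi$. It expands $\mathcal I,\mathcal Q,\mathcal D$ to third order and finds, after a cancellation, the defect $-\frac9{32}\varepsilon^5+O(\varepsilon^6)$. It then proves an equidistribution lemma by Fourier approximation and transfers each of the three functionals to the plane.
* Abu-Ajamieh and Huo [1] give a computer-assisted example with 729 Fourier modes and $\mathcal I\mathcal D/\mathcal Q^2<0.9418$. They also prove that $I_fI_f''\ge0.926764\,(I_f')^2$ always holds in the plane at positive times.

### What is new

Our contribution is a simpler proof; we do not improve the constants of [1]. There are two simplifications.

1. **Neither $\mathcal Q$ nor $\mathcal D$ is evaluated or expanded.** The Fisher information $J(t)$ of the periodic solution $1+\varepsilon e^{-t/2}\phi$ has the property that $e^tJ(t)$ is bounded and eventually increasing. Such a function cannot be convex. The only sign needed is that of the mean of $\phi^3$.
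2. **No equidistribution lemma or error estimate is needed.** We translate the periodic pattern under a Gaussian envelope and average over translations. This gives the exact formula (3). Convexity is preserved by averages and pointwise limits, so convergence of derivatives is not needed either.

Section 2 is the whole proof and uses no result from the references. Section 3 is an optional supplement that gives explicit parameters, verified by hand.

The function $\phi$ and the Gaussian envelope are taken from [7]. Formula (2) is classical. Its one-dimensional form is used in [8], together with Fourier estimates, to study high derivatives of entropy. Replacing $\Phi_f$ by an expression linear in $I_f,I_f',I_f''$ is a standard device, also used in [1]. Perturbing a constant by an eigenfunction is familiar from comparisons of the log-Sobolev constant with the spectral gap, as in Rothaus [6].

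## 2. Proof of Theorem 1

### Step 1. A periodic solution

Let $S=\{(\pm1,0),(\pm\frac12,\pm\frac{\sqrt3}2)\}$ be the six vertices of a regular hexagon on the unit circle, and let
$$
\phi(x)=\frac12\sum_{k\in S}e^{ik\cdot x}=\cos x_1+2\cos\frac{x_1}2\cos\frac{\sqrt3\,x_2}2 .
$$
Write $\langle\cdot\rangle$ for the mean over the period rectangle $[0,4\pi]\times[0,4\pi/\sqrt3]$. Then $|\phi|\le3$, $\langle\phi\rangle=0$, $\Delta\phi=-\phi$ and $P_t\phi=e^{-t/2}\phi$.

The number $8\langle\phi^3\rangle$ counts the ordered triples in $S$ with sum zero. These are the $12$ orderings of the two inscribed equilateral triangles, so $\langle\phi^3\rangle=\frac32$. Consider the smooth function
$$
K(a)=\Bigl\langle\frac{|\nabla\phi|^2}{1+a\phi}\Bigr\rangle,\qquad |a|\le\tfrac14 .
$$
Integration by parts gives
$$
K'(0)=-\langle\phi|\nabla\phi|^2\rangle=\tfrac12\langle\phi^2\Delta\phi\rangle=-\tfrac12\langle\phi^3\rangle<0 .
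$$

Fix any $\varepsilon\in(0,\frac14]$ and set
$$
g_t=1+\varepsilon e^{-t/2}\phi=P_tg_0,\qquad J(t)=\Bigl\langle\frac{|\nabla g_t|^2}{g_t}\Bigr\rangle .
$$
Then $\frac14\le g_t\le\frac74$ and
$$
e^tJ(t)=\varepsilon^2K(\varepsilon e^{-t/2}). \tag{1}
$$
This function is bounded on $[0,\infty)$. Since $K'(0)<0$, its derivative is positive for large $t$. A convex function on $[0,\infty)$ with a positive derivative at some point is unbounded. Hence **$e^tJ(t)$ is not convex**.

### Step 2. Averaging over translations

For $R>0$ and $y\in\mathbb R^2$, let
$$
F_{R,y}(x)=\gamma_R(x)\,g_0(x+y),\qquad I_{R,y}=I_{F_{R,y}},\qquad \rho=\frac R{R+t}.
$$
Completing the square gives $\gamma_R(z)\gamma_t(x-z)=\gamma_{R+t}(x)\gamma_{\rho t}(\rho x-z)$. Multiplying by $g_0(z+y)$ and integrating in $z$, we obtain
$$
F_t(x):=P_tF_{R,y}(x)=\gamma_{R+t}(x)\,g_{\rho t}(\rho x+y). \tag{2}
$$

Thus $F_t$ is smooth and $\frac14\gamma_{R+t}\le F_t\le\frac74\gamma_{R+t}$. Moreover, every derivative of $\log F_t(x)$ in $(t,x)$ grows at most polynomially in $x$, uniformly in $y$ and for bounded $t\ge0$. This shows that $I_{R,y}$ is smooth on $[0,\infty)$. It also justifies all differentiations under the integral sign and integrations by parts below.

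Write $g$ and $\nabla g$ for the values of $g_{\rho t}$ and $\nabla g_{\rho t}$ at $\rho x+y$. By (2),
$$
\frac{|\nabla F_t|^2}{F_t}
=\gamma_{R+t}(x)\left(\frac{|x|^2}{(R+t)^2}\,g-\frac{2\rho}{R+t}\,x\cdot\nabla g+\rho^2\frac{|\nabla g|^2}{g}\right).
$$
For fixed $x$, average over $y$ in the period rectangle. The means of $g$, $\nabla g$ and $|\nabla g|^2/g$ are $1$, $0$ and $J(\rho t)$. Integrating in $x$ then gives
$$
\boxed{\ \bigl\langle I_{R,y}(t)\bigr\rangle_y=\frac2{R+t}+\rho^2J(\rho t).\ } \tag{3}
$$
For each $t$, the right side tends to $J(t)$ as $R\to\infty$.

If $e^tI_{R,y}(t)$ were convex for all $R$ and $y$, then $e^tJ(t)$ would be a pointwise limit of averages of convex functions. It would therefore be convex, contrary to Step 1. So there are $R$, $y$ and $t_0\ge0$ such that $I=I_{R,y}$ satisfies $(e^tI)''(t_0)<0$, that is, $(I+2I'+I'')(t_0)<0$. Since $I>0$,
$$
II''-(I')^2=I\,(I+2I'+I'')-(I+I')^2<0\qquad\text{at }t_0. \tag{4}
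$$

Let $f=cF_{t_0}$, where $c>0$ makes $\int f=1$. By (2), $f$ is smooth, strictly positive and Gaussian-decaying. Since $I_f(t)=cI(t_0+t)$, the function $\Phi_f$ is continuous on $[0,\infty)$, and $\Phi_f(0)<0$ by (4).

### Step 3. The static form

It remains to identify $\Phi_f(0)$ with $\mathcal I[f]\mathcal D[f]-\mathcal Q[f]^2$. The identities needed are standard, and we include their proof.

Let $f_t=P_tf$, $u=\log f_t$, $H=-\nabla^2u$ and $L=\partial_t-\frac12\Delta-\nabla u\cdot\nabla$. If $w$ is a polynomial in the derivatives of $u$, then
$$
\frac d{dt}\int wf_t=\int\bigl(\partial_tw+\tfrac12\Delta w\bigr)f_t=\int(Lw)f_t, \tag{5}
$$
because $(\Delta w+\nabla u\cdot\nabla w)f_t=\operatorname{div}(f_t\nabla w)$ has integral zero.

Differentiating $\partial_tu=\frac12\Delta u+\frac12|\nabla u|^2$ twice in $x$ gives $LH=-H^2$. Since $L(w^2)=2wLw-|\nabla w|^2$, it follows that
$$
L\operatorname{tr}H=-\operatorname{tr}(H^2),\qquad
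L\operatorname{tr}(H^2)=-2\operatorname{tr}(H^3)-|\nabla H|^2 .
$$
Integration by parts gives $I_f(t)=\int\nabla u\cdot\nabla f_t=\mathcal I[f_t]$. Applying (5) twice gives $I_f'(t)=-\mathcal Q[f_t]$ and $I_f''(t)=\mathcal D[f_t]$. Setting $t=0$ completes the proof. ∎

**Remark.** The same proof works on $\mathbb R^d$ for every $d\ge2$. Use the $d$-dimensional heat kernel and regard $\phi$ as a function of the first two coordinates. The term $2/(R+t)$ in (3) becomes $d/(R+t)$, and nothing else changes. This recovers the higher-dimensional corollary of [7] without tensorization.

## 3. Supplement: explicit parameters

The proof above does not specify $R$, $y$ or $t_0$. Theorem 1 does not require this, but a little arithmetic shows that one may take $t_0=0$ and any $y$.

**Proposition 2.** *If $0<\varepsilon\le\frac1{100}$ and $R\ge100\varepsilon^{-3}$, then for every $y$ the normalization of $F_{R,y}$ satisfies Theorem 1. In particular, one may take*
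$$
f(x)\ \propto\ \Bigl(100+\cos x_1+2\cos\frac{x_1}2\cos\frac{\sqrt3\,x_2}2\Bigr)\exp\Bigl(-\frac{|x|^2}{2\cdot10^8}\Bigr).
$$

*Proof.* Put $\delta=1/R$ and $E(y)=(I_{R,y}+2I_{R,y}'+I_{R,y}'')(0)$. By the identity in (4) and Step 3, it suffices to show that $E(y)<0$.

*The mean of $E$.* We have $K(0)=\langle|\nabla\phi|^2\rangle=\langle\phi^2\rangle=\frac32$ and $K'(0)=-\frac34$. For $0\le a\le\frac1{100}$,
$$
K''(a)=2\Bigl\langle\frac{\phi^2|\nabla\phi|^2}{(1+a\phi)^3}\Bigr\rangle\le\frac{2\cdot9\cdot\frac32}{0.97^3}<30 .
$$
Hence $K'(a)\le-\frac34+30a<0$ on this interval. Below, $J$ and its derivatives are evaluated at $0$. From (1),
$$
-J'=\varepsilon^2K(\varepsilon)+\tfrac12\varepsilon^3K'(\varepsilon)\le\tfrac32\varepsilon^2<\tfrac16
$$
and
$$
J+2J'+J''=\frac{\varepsilon^3}4\bigl(K'(\varepsilon)+\varepsilon K''(\varepsilon)\bigr)
\le\frac{\varepsilon^3}4\Bigl(-\frac34+60\varepsilon\Bigr)\le-\frac{3}{80}\varepsilon^3\le-\frac{15}4\delta .
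$$
Differentiating (3) at $t=0$ now gives
$$
\langle E\rangle=(J+2J'+J'')+\delta(2-6J')-4\delta^2(1-\delta)-2\delta(2-3\delta)J
\le-\tfrac{15}4\delta+3\delta=-\frac3{4R}.
$$

*The dependence on $y$.* By Step 3, $E(y)=\int\gamma_R(x)G(x+y)\,dx$, where $G$ is the smooth periodic function
$$
G=g_0\bigl(\operatorname{tr}A-2\operatorname{tr}(A^2)+|\nabla A|^2+2\operatorname{tr}(A^3)\bigr),\qquad A=\delta\,\mathrm{Id}-\nabla^2\log g_0 .
$$
The function $g_0-1$ and all its partial derivatives are bounded in absolute value by $0.03$. Hence all entries of $A$ and $\nabla A$ are bounded in absolute value by $\frac1{20}$, and $|G|\le1$.

Expand $G$ in its Fourier series. The coefficients have modulus at most $1$, and the frequencies are $\xi=(m,\sqrt3\,n)/2$ with $m,n\in\mathbb Z$. Integration against $\gamma_R$ multiplies the mode $\xi$ by $e^{-R|\xi|^2/2}\le e^{-R(|m|+|n|)/8}$. There are $4j$ pairs with $|m|+|n|=j\ge1$. Since $R\ge10^8$,
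$$
|E(y)-\langle E\rangle|\le\sum_{j\ge1}4j\,e^{-Rj/8}\le5e^{-R/8}<\frac3{4R}.
$$
Therefore $E(y)<0$ for every $y$. ∎
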